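\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{moser}{Moser's small twist theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Non-ergodicity of Nos\'e-Hoover dynamics\\ from the energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nos\'e-Hoover thermostat is meant to turn canonical averages into time
averages, which requires ergodicity. Legoll, Luskin and Moeckel showed that
ergodicity fails for systems with one degree of freedom when the thermostat
is heavy and a certain period function is not constant.

We give a short proof of their theorem. Integrating the energy balance over
one revolution yields the return map in the form needed for Moser's twist
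theorem, with no action-angle variables for the physical system and no
averaging transformation. A separate argument shows that the period
condition always holds for non-constant analytic potentials.
\end{abstract}

\section{Introduction}

At inverse temperature $\beta$, the equilibrium value of an observable
$A(q,p)$ of a mechanical system with energy $H$ is its integral against the
Gibbs measure
\[
d\mu=Z^{-1}e^{-\beta H(q,p)}\,dq\,dp,\qquad
Z=\int e^{-\beta H}\,dq\,dp<\infty .
\]
Molecular dynamics estimates this integral from one long trajectory, relying
on the identity
\begin{equation}\label{ergo}
\lim_{T\to\infty}\frac1T\int_0^T A(q(t),p(t))\,dt=\int A\,d\mu .
\end{equation}
The dynamics of Nos\'e and Hoover \cite{Nose,Hoover} was designed for this
purpose, but the simulations in \cite{Hoover} already suggested that
\eqref{ergo} can fail.

Legoll, Luskin and Moeckel proved that it does fail for a heavy thermostat,
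first for the harmonic oscillator \cite{LLM07} and then for general systems
with one degree of freedom, under a period condition
\cite[Theorem 5.1]{LLM09}. Their proof rewrites the equations in symplectic
action-angle variables, shows that these variables are exact symplectic in
order to evaluate the averaged equations, removes the fast angle by a
near-identity transformation, and carries the invariant measure through
these changes. It ends with Moser's twist theorem. Butler \cite{Butler20}
extended the result to a class of thermostats, and verified the period
condition for real-analytic Hamiltonians that satisfy Morse and growth
assumptions. He also uses action-angle variables and an averaging
transformation, followed by isotopies that normalize the invariant volume
and area forms. Proofs by Hamiltonian normal forms, under other hypotheses,
appear in \cite{Butler16,Butler21}.

The purpose of this article is to show that these transformations are not
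needed. The rates of change of the energy and of the thermostat variable
involve the physical state only through $p^2$, and $p^2\,dt=p\,dq$. One
integration therefore gives the return map to first order, explicitly.
Computing a return map in this way is the classical device of Poincar\'e,
Pontryagin and Melnikov (see \cite[Chapter 4]{GH}). The remaining plan, which
is to obtain an invariant area from a flux and apply Moser's theorem around
a center of the slow motion, is that of \cite{LLM07,LLM09}. Moser's theorem
is used exactly as it is there, and it is the only non-elementary result on
which our proof depends.

Section~\ref{sec:nh} sets out the equations, and Section~\ref{sec:one}
introduces the slow system. The whole proof is in Section~\ref{sec:proof}.
Sections~\ref{sec:period} and~\ref{sec:pendulum}, on the period condition
and on the pendulum, are complements that the proof does not use.

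\section{Nos\'e-Hoover dynamics}\label{sec:nh}

Let $H(q,p)=p^2/2+V(q)$, where $V$ is a smooth function on the line or on
the circle. Let $Q$ and $\xi$ be the mass and momentum of the thermostat,
and put $\eps=Q^{-1/2}$ and $\alpha=\eps\xi$. The Nos\'e-Hoover vector field
$X_\eps$ is
\begin{equation}\label{nh}
\dot q=p,\qquad \dot p=-V'(q)-\eps\alpha p,\qquad
\dot\alpha=\eps(p^2-\beta^{-1}).
\end{equation}
Its solutions obey the balance law
\begin{equation}\label{balance}
\frac{d}{dt}(H,\alpha)=\eps\,\bigl(-\alpha p^2,\;p^2-\beta^{-1}\bigr).
\end{equation}
Hence $\rho=e^{-\beta(H+\alpha^2/2)}$ satisfies $\dot\rho=\eps\alpha\rho$.
Since $\operatorname{div}X_\eps=-\eps\alpha$, the flow preserves the volume
form $\Omega=\rho\,dq\wedge dp\wedge d\alpha$.

\section{Systems with one degree of freedom}\label{sec:one}

We adopt the setting of \cite[Section 5]{LLM09}. An annulus in $(q,p)$-space,
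on which $\nabla H\ne0$, is filled by closed orbits $M(h)\subset\{H=h\}$ of
the unthermostatted system, with $h\in I=[h_1,h_2]$. Let $\tau(h)$ be the
period of $M(h)$, and let
\begin{equation}\label{action}
a(h)=\oint_{M(h)}p\,dq=\int_0^{\tau(h)}p^2\,dt>0 .
\end{equation}
Recall that $a'=\tau$: by the Stokes and coarea formulas, both are the
derivative of the area between $M(h_1)$ and $M(h)$.

The \emph{slow system} is the flow of the vector field
\begin{equation}\label{slow}
Y(h,\alpha)=\bigl(-\alpha\,a(h),\;a(h)-\beta^{-1}\tau(h)\bigr).
\end{equation}
It has the first integral
\[
G(h,\alpha)=\frac{\alpha^2}{2}+W(h),\qquad W(h)=h-\beta^{-1}\ln a(h),
\]
because $Y=a\,(-\partial_\alpha G,\partial_hG)$. As in \cite{LLM09}, let
$\tilde D\subset(h_1,h_2)\times\R$ be a compact annulus around a point
$(h_0,0)$, where $h_0$ is a local minimizer of $W$, and suppose that
$\tilde D$ is filled by periodic orbits of $Y$. They are labelled by the
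values of $G$ in an interval $\tilde K$, and $T_1(G)$ denotes their period.

To compare notations, use $a$ as a coordinate in place of $h$. Then
$Y=\tau\cdot(-\alpha a,k)$ with $k=a/\tau-\beta^{-1}$, and $W=\int k\,da/a$.
So $G$ is the first integral of \cite{LLM09}, and $Y$ is the averaged system
of that paper in the time adopted in its Section~5.1, in which one
revolution of $M(h)$ lasts one unit. We return to this normalization in
Remark~\ref{rem:clock}.

\subsection{Proof of non-ergodicity}\label{sec:proof}

A simple closed curve in an annulus is called \emph{essential} if it is not
contractible there. We write $\T=\R/\mathbb Z$ and use the following result
\cite{Moser}; the analytic case is also in \cite[\S\S32--34]{SM}.

\begin{moser}
Given $y_1<y_2$, there are an integer $\ell$ and a number $\delta>0$ such
that the following holds for every $\eps\in(0,1]$. Let
\[
(\phi,y)\mapsto\bigl(\phi+\eps y+\eps f_1(\phi,y),\;
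y+\eps f_2(\phi,y)\bigr),\qquad
\|f_1\|_{C^\ell}+\|f_2\|_{C^\ell}<\delta,
\]
be a smooth embedding of $\T\times[y_1,y_2]$ in $\T\times\R$ under which
every essential curve meets its image. Then it maps infinitely many
essential curves onto themselves.
\end{moser}

Choose any smooth arc $\gamma$ with $\gamma(h)\in M(h)$, for instance the
arc $\theta=0$ of \cite{LLM09}. The surface $\Sigma=\gamma(I)\times\R$ has
coordinates $z=(h,\alpha)$ and is transverse to $X_0$. Fix a compact
rectangle $R\subset(h_1,h_2)\times\R$ with $\tilde D$ in its interior.

When $\eps=0$, each $z\in R$ first returns to $\Sigma$ at time $\tau(h)$, at
the same point. By the implicit function theorem, for small $|\eps|$ the
return time $t_\eps(z)$ is a smooth function of $(\eps,z)$. Integrating
\eqref{balance} along the solution issued from $z$ gives an exact formula
for the return map:
\[
P_\eps(z)=z+\eps\int_0^{t_\eps(z)}
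\bigl(-\alpha p^2,\;p^2-\beta^{-1}\bigr)\,dt .
\]
The integral is smooth in $(\eps,z)$. At $\eps=0$, the variable $\alpha$ is
constant and $(q,p)$ runs once around $M(h)$, so by \eqref{action} the
integral equals $Y(z)$. Therefore
\begin{equation}\label{map}
P_\eps=\mathrm{id}+\eps Y+O(\eps^2)\qquad
\text{in }C^\ell(R),\text{ for every }\ell .
\end{equation}
In particular, $P_\eps$ is $C^1$-close to the identity on the convex set
$R$, and so it is an embedding.

\begin{theo}[Legoll, Luskin and Moeckel]\label{main}
If $T_1$ is not constant on $\tilde K$, then for all small $\eps>0$ the map
$P_\eps$ has invariant circles in $\tilde D$. Moreover, \eqref{nh} is not
ergodic, and \eqref{ergo} fails on a nonempty open set of initial
conditions.
\end{theo}

\begin{proof}
\emph{Intersection property.} The flux form $\iota_{X_\eps}\Omega$ is closed,
since $\Omega$ is invariant, and it vanishes on surfaces tangent to the
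flow. By transversality it restricts to an area form on $\Sigma$ near $R$.
Stokes' theorem, applied to the flow tube from a small disc to its image,
shows that $P_\eps$ preserves this area.

For small $\eps$, both $z_0=(h_0,0)$ and $P_\eps(z_0)$ lie in the hole of
$\tilde D$. Let $C\subset\tilde D$ be an essential curve and $B\subset R$
the open disc it bounds. The discs $B$ and $P_\eps(B)$ have equal areas, and
both contain $P_\eps(z_0)$. If their boundaries were disjoint, the closure
of one would lie inside the other, and the areas would differ. Hence $C$
meets $P_\eps(C)$.

\emph{Invariant circles.} On each orbit of $Y$ in $\tilde D$, let
$\phi\in\T$ be the time elapsed since crossing $\{\alpha=0,\ h>h_0\}$,
divided by the period. Choose a closed interval in the interior of
$\tilde K$ on which $T_1'\neq0$. On the corresponding annulus, $\phi$ and
$y=1/T_1(G)$ are smooth coordinates that do not depend on $\eps$, and
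$Y=y\,\partial_\phi$. In these coordinates \eqref{map} reads
\[
P_\eps(\phi,y)=(\phi+\eps y,\;y)+O(\eps^2)\qquad\text{in }C^\ell .
\]
Moser's theorem applies for small $\eps$, with $f_1,f_2=O(\eps)$, and gives
invariant essential circles in $\tilde D$.

\emph{Non-ergodicity.} If $B$ is the disc bounded by one of these circles,
then $P_\eps(B)=B$. The solutions through $B$ thus fill an invariant set,
which is open by transversality. On it $H<h_2$, because by \eqref{balance}
the energy changes by $O(\eps)$ between successive visits to $B\subset R$.
This set and its complement both have positive $\Omega$-volume. Finally, let
$A\ge0$ be a nonzero continuous function with compact support in
$\{H>h_2\}$. Along all these solutions the left side of \eqref{ergo} is
zero, while the right side is positive.
\end{proof}

\subsection{The period condition}\label{sec:period}

The hypothesis of Theorem~\ref{main} rarely needs to be checked. Continue
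the orbits $M(h)$ to the largest open interval $(h_-,h_+)$ on which they
remain regular closed orbits. Then continue the orbits in $\tilde D$ to a
maximal family of periodic orbits of $Y$, labelled by $G=g\in(g_-,g_+)$. The
idea of following an isochronous family to its boundary comes from
\cite{LLM09,Butler20}. Here $V$ need be neither analytic nor Morse.

\begin{prop}\label{prop}
If every level set of $V$ has Lebesgue measure zero, then $T_1$ is not
constant on $(g_-,g_+)$.
\end{prop}

\begin{proof}
We use several times that closed orbits which approach an equilibrium
without shrinking to it have periods tending to infinity.

Since $Z<\infty$, the components of $\{H\le h\}$ are compact. So $h_-$ is
finite, and $M(h)$ approaches an equilibrium at each finite end of
$(h_-,h_+)$. Writing $a(h_-)$ for the limit of $a$, we have:
\begin{enumerate}
\item[(a)] $\tau\to\infty$ at $h_+$ if $h_+<\infty$, and at $h_-$ if
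$a(h_-)>0$.
\item[(b)] $a(h)-a(h_-)=o(\sqrt{h-h_-})$. Indeed, near $h_-$ the action is a
constant times the integral of $\sqrt{(h-V)_+}$ over a fixed bounded
interval. The increment of this integrand from $h_-$ to $h$, divided by
$\sqrt{h-h_-}$, lies in $[0,1]$ and tends to zero wherever $V\neq h_-$.
\item[(c)] If $h_+=\infty$, then $W(h)\to\infty$ as $h\to\infty$. Indeed,
$\int^\infty e^{-\beta h}a'(h)\,dh\le Z$, which implies
$e^{-\beta W}=e^{-\beta h}a\to0$.
\end{enumerate}

Suppose that $T_1$ is constant. Then the orbits of $Y$ shrink to a point as
$g\downarrow g_-$, and approach no equilibrium as $g\uparrow g_+$. Let
$u(g)<v(g)$ be the values of $h$ at their turning points, so that
$W'(u)<0<W'(v)$. In the coordinate $x=\int dh/a$ we have
$Y=(-\alpha,dW/dx)$, which is Newton's equation with potential $W$. The
classical formula for the width of an isochronous well \cite[\S12]{LL} is
\begin{equation}\label{width}
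x(v(g))-x(u(g))=\frac{T_1}{\pi}\sqrt{2(g-g_-)} .
\end{equation}

\emph{Case $g_+<\infty$.} The limit $v(g_+)$ is finite by (c). It is smaller
than $h_+$ by (a), because $W'(v)>0$ means $\tau(v)<\beta a(v)$. As no
equilibrium is approached, $W'(v(g_+))\ne0$, and $v$ extends smoothly past
$g_+$. By \eqref{width}, so does $x(u(g))$. Maximality of the family forces
$u\to h_-$, and $a(h_-)>0$ because $W(u)=g$ is bounded. By (a), the
derivative of $x(u(g))$, which is $1/(a(u)-\beta^{-1}\tau(u))$, vanishes at
$g_+$. Since $dh=a\,dx$, it follows that $u-h_-=O((g_+-g)^2)$. Then (b)
gives the contradiction
\[
g_+-g=W(h_-)-W(u)\le\beta^{-1}\ln\frac{a(u)}{a(h_-)}=o(g_+-g).
\]

\emph{Case $g_+=\infty$.} Now $W(u)=W(v)\to\infty$ forces $u\to h_-$,
$a(h_-)=0$ and $v\to\infty$. Thus the $M(h)$ are oscillations of unbounded
energy that shrink to a minimizer $q_*$ of $V$. Their projections exhaust
the $q$-line, so $a(h)/\sqrt h\to\infty$. For large $g$ we have
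$v(g)=g+\beta^{-1}\ln a(v(g))\ge g$. The identity
$dx=dW/a-\beta^{-1}d(1/a)$ then gives
\[
x(v(g))=\int^g\frac{dr}{a(v(r))}+O(1)=o(\sqrt g).
\]
By \eqref{width}, $-x(u(g))$ is asymptotic to a positive multiple of
$\sqrt g$. If $V''(q_*)>0$, however, $dW/dx=a-\beta^{-1}\tau$ is bounded
near $h_-$, so $-x(u(g))$ grows at least linearly. If $V''(q_*)=0$, then
$V-h_-=O(|q-q_*|^3)$, so $a\ge c\,(h-h_-)^{5/6}$ near $h_-$ with $c>0$, and
$x(u(g))$ is bounded. Both alternatives are contradictory.
\end{proof}

Two conclusions follow. For potentials as in Proposition~\ref{prop}, we may
apply Theorem~\ref{main} after enlarging $I$ and $\tilde K$, so the mere
existence of $\tilde D$ implies non-ergodicity for small $\eps$. If $V$ is
real-analytic and non-constant, then $T_1$ is analytic, hence non-constant
on every interval, and every annulus $\tilde D$ contains invariant circles
for small $\eps$.

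\begin{rem}\label{rem:clock}
Although time is rescaled at the start of \cite[Section 5.1]{LLM09}, the
resulting factor $\tau$ is omitted from the averaged equations displayed
there and from the later discussion of isochronicity. This factor changes
the periods but not the orbits. By \eqref{map}, it must be included for the
approximation of $P_\eps$ stated just before \cite[Theorem 5.1]{LLM09} to
hold, and it is included in \cite{Butler20}. This is why $T_1$ is the period
of \eqref{slow}.

The two conclusions above make no assumption on any period, so they also
apply if the hypothesis is read in physical time. In particular, the choice
of time is immaterial for non-constant analytic potentials; the twist
theorem quoted in \cite{LLM07} is the analytic one. For non-analytic $V$, we
do not claim that a hypothesis in physical time produces circles in the
prescribed annulus.
\end{rem}

\subsection{The simple pendulum problem}\label{sec:pendulum}

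Let $V(q)=-\cos q$ with $q$ taken modulo $2\pi$. The rotations with $p>0$
have energies $h>1$ and action
\[
a(h)=\int_0^{2\pi}\sqrt{2(h+\cos q)}\,dq .
\]
This function is strictly concave, so $W$ is strictly convex. Also,
$W'=1-\tau/(\beta a)$ tends to $-\infty$ as $h\downarrow1$ and to $1$ as
$h\to\infty$. For every $\beta$, therefore, $W$ has a minimizer surrounded
by periodic orbits of $Y$. Since $V$ is analytic, Theorem~\ref{main} applies
to every compact annulus of such orbits. We recover the fact, which also
follows from \cite{Butler20}, that at every temperature the thermostatted
pendulum is non-ergodic once $Q$ is large enough.

\begin{thebibliography}{99}

\bibitem{Butler16}
L.T. Butler.
Invariant tori for the Nos\'e thermostat near the high-temperature limit.
\emph{Nonlinearity}, 29, 2016. arXiv:1702.02238.

\bibitem{Butler20}
L.T. Butler.
Invariant tori for a class of singly thermostated Hamiltonians.
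\emph{J. Math. Phys.}, 61, 2020. arXiv:1806.10198.

\bibitem{Butler21}
L.T. Butler.
Invariant tori for multi-dimensional integrable Hamiltonians coupled to a
single thermostat. arXiv:2107.06830, 2021.

\bibitem{GH}
J. Guckenheimer and P. Holmes.
\emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector
Fields}. Springer, 1983.

\bibitem{Hoover}
W.G. Hoover.
Canonical dynamics: Equilibrium phase-space distributions.
\emph{Phys. Rev. A}, 31:1695--1697, 1985.

\bibitem{LL}
L.D. Landau and E.M. Lifshitz.
\emph{Mechanics}. Pergamon Press, 2nd ed., 1969.

\bibitem{LLM07}
F. Legoll, M. Luskin, and R. Moeckel.
Non-ergodicity of the Nos\'e-Hoover thermostatted harmonic oscillator.
\emph{Arch. Ration. Mech. Anal.}, 184:449--463, 2007.

\bibitem{LLM09}
F. Legoll, M. Luskin, and R. Moeckel.
Non-ergodicity of Nos\'e-Hoover dynamics.
\emph{Nonlinearity}, 22:1673--1694, 2009. arXiv:0812.3320.

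\bibitem{Moser}
J. Moser.
On invariant curves of area-preserving mappings of an annulus.
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, 1--20, 1962.

\bibitem{Nose}
S. Nos\'e.
A unified formulation of the constant temperature molecular dynamics methods.
\emph{J. Chem. Phys.}, 81:511--519, 1984.

\bibitem{SM}
C.L. Siegel and J.K. Moser.
\emph{Lectures on Celestial Mechanics}. Springer, 1971.

\end{thebibliography}
\end{document}
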